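\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}[theorem]

\begin{document}
\title{On maximal sets of orthogonal partial Latin squares of minimum and nearly minimum size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge2$ and $n=(k+1)s+r$, where $s\ge1$ and $0\le r\le k$, and put $\Phi=(k+1-r)s^2+r(s+1)^2$. Donovan, Grannell and Yaz{\i}c{\i} conjectured that, for large $n$, the smallest maximal sets of $k$ mutually orthogonal partial Latin squares of order $n$ have $\Phi$ filled cells and are block diagonal. They proved this for $k=2,3$. We prove it for every $k$, as a consequence of a stability theorem valid for all $n\ge k+1$: if fewer than $\Phi+s$ cells are filled, then the rows, columns and entries split into $k+1$ classes within which every possible pair occurs. This theorem holds for all $n$-ary codes of length $k+2$ and covering radius at most $k$, for which the threshold $\Phi+s$ is sharp. For orthogonal partial Latin squares we show that the true threshold is $\Phi+(2-o(1))s$. For an arbitrary size $F$, the same structure is present after $O_k((F-\Phi)/n)$ points are discarded. We also determine the covering numbers $K_n(4,2)$ for all $n\ge7$.
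\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is about the structure of maximal sets of $k$ mutually orthogonal partial Latin squares that have few filled cells. For a single square, the least number of filled cells was found by Horak and Rosa \cite{HR}. Donovan, Grannell and Yaz{\i}c{\i} \cite{DGY0,DGY} found the minimum and the extremal arrays for $k=2$, $n\ge21$, and for $k=3$, $n\ge44$. For $k\ge4$ they identified the extremal arrays under additional assumptions on the frequencies, and conjectured that these assumptions are unnecessary. We prove their conjecture, and then find how far above the minimum the structure persists.

A $k$-OPLS($n$) is an $n\times n$ array in which each cell is empty or contains a $k$-tuple of entries from an $n$-set, subject to two conditions. In any one coordinate, no entry is repeated in a row or column. In any two coordinates, no ordered pair of entries is repeated. If no further cell can be filled, the array is \emph{maximal} and is called a $k$-MOPLS($n$). If every cell is filled it is a $k$-OLS($n$). For fixed $k$, a $k$-OLS($m$) exists for all large $m$, and a $2$-OLS($m$) exists exactly when $m\ne2,6$ (see \cite{HBK}). Throughout the paper $k\ge2$ and
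\[p=k+1,\qquad n=ps+r\quad(s\ge1,\ 0\le r<p),\qquad \Phi=(p-r)s^2+r(s+1)^2.\]

\noindent\textbf{Construction 1} (see \cite{DGY})\textbf{.}~
Take $k$-OLSs $D_1,\ldots,D_p$, of which $p-r$ have order $s$ and $r$ have order $s+1$, on disjoint sets of rows, columns and entries. Their union is a $k$-MOPLS($n$) with $\Phi$ filled cells.

\medskip
The conjecture of \cite{DGY} is that, for large $n$, these arrays are precisely the $k$-MOPLS($n$) of minimum size.

It helps to treat rows, columns and entries alike. Regard them as \emph{points}, lying in $p+1$ disjoint \emph{groups} $X_0,\ldots,X_p$ of size $n$. A filled cell becomes a \emph{block} containing one point of each group. Two points are \emph{adjacent} if they lie in a common block, and the \emph{frequency} $f(x)$ is the number of blocks through $x$. We call a set of points \emph{independent} if its members lie in distinct groups and no two are adjacent. Maximality says that there is no independent set of size $p+1$.

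Most of our arguments need less than this. A \emph{$k$-cover} of order $n$ and size $F$ is a $(p+1)$-partite graph on $X_0,\ldots,X_p$, with a non-negative integer frequency $f(x)$ attached to each point, such that
\begin{itemize}
\item each point $x$ has at most $f(x)$ neighbours in each other group;
\item the frequencies in each group sum to $F$;
\item there is no independent set of size $p+1$.
\end{itemize}
A $k$-MOPLS($n$) with $F$ filled cells gives a $k$-cover. So does any $n$-ary code with $F$ words, length $k+2$ and covering radius at most $k$, when its words are taken as blocks. The least size of such a code is denoted by $K_n(k+2,k)$.

A set of points is \emph{complete} if any two of its members in different groups are adjacent. A \emph{class of order} $m\ge0$ is a complete set with exactly $m$ points in every group. A $k$-cover \emph{splits} if its points can be partitioned into $p$ classes. In a cover that splits, the absence of an independent set of size $p+1$ is explained by the pigeonhole principle.

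The numerical part of the conjecture already follows from work on covering codes, whose relevance to non-extendable codes is discussed by Quistorff \cite{Q}. Rodemich \cite{Rod} proved that $K_n(k+2,k)\ge n^2/(k+1)$, and the connection between equality in this bound and orthogonal Latin squares is classical. Haas, Schlage-Puchta and Quistorff \cite{HSQ} gave a short proof using greedily chosen ``minimal transversals'' (see also \cite{HHS}), and their argument yields $F\ge\Phi$. We reproduce it at the start of Lemma \ref{lem:frames} and claim no credit for that bound. Much less seems to be known about structure. For instance, Florath \cite{Fl} recently proved $K_8(4,2)=23$ by showing, with SAT certificates, that a code with $22$ words would have to split. The models for our results are two stability theorems for Tur\'an's problem, due to Brouwer \cite{Br} and to Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}. They do not apply directly, since the multipartite complements of our graphs are far less dense than the Tur\'an graph.

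In Section \ref{sec:small} we prove that every $k$-cover with $F<\Phi+s$ splits, with no requirement that $n$ be large, and that this threshold is sharp. The conjecture follows, as do a gap in the possible sizes of a $k$-MOPLS($n$) and the values of $K_n(4,2)$. Section \ref{sec:general} gives a stability theorem of optimal order for all $F$. In Section \ref{sec:MOPLS} we use it to show that the smallest $k$-MOPLS($n$) that does not split has $\Phi+(2-o(1))s$ filled cells.

\section{Small \textit{k}-covers}\label{sec:small}
We begin with an example that limits what can be proved. Suppose that the ingredients of Construction 1 exist, that $D_2$ has order $s$, and that $1\le g<s$. In the group $X_0$, merge $g+1$ points of $D_1$ into one, and add $g$ copies of a point of $D_2$, each with copies of its $s$ blocks. The points still form $p$ complete sets, so we have a code of covering radius at most $k$, with $\Phi+gs$ words. Every class lies within one of the $p$ components of its graph. Hence any collection of disjoint classes omits at least $g$ points of $X_0$. Taking $g=1$ shows that the next theorem is sharp.

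\begin{theorem}\label{th:main}
Every $k$-cover of order $n\ge k+1$ has size $F\ge\Phi$. If $F<\Phi+s$, then it splits.
\end{theorem}

The proof uses two lemmas and the following arithmetic. If $b_1,\ldots,b_p$ are integers with sum $n$, then
\begin{equation}\label{eq:phi}
\sum_j b_j^2-\Phi=\sum_j(b_j-s)(b_j-s-1).
\end{equation}
Each term on the right is even and non-negative. Since $(b-s)(b-s-1)+b-s=(b-s)^2$, we also have
\begin{equation}\label{eq:phis}
\sum_j b_j^2+b_i\ge\Phi+s\qquad(1\le i\le p).
\end{equation}

Write $N(x)$ for the set of neighbours of $x$. The \emph{profile} of an ordered independent set $(x_1,\ldots,x_l)$ is the $p$-tuple $(f(x_1),\ldots,f(x_l),\infty,\ldots,\infty)$. Let $(m_1,\ldots,m_p)$ be the lexicographically least profile. An ordered independent set with this profile is a \emph{frame}.

\begin{lemma}\label{lem:frames}
In any $k$-cover, $F\ge\Phi$ and every frequency is at least $n/p-\sqrt{F-n^2/p}$. If $F<\Phi+s$, then frames have $p$ points, and $e=F-\sum_jm_j^2$ satisfies $0\le e<\min_j m_j$. In that case, if the frame $(x_1,\ldots,x_p)$ misses the group $Y$, then
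\begin{itemize}
\item[(a)] the sets $N(x_j)\cap Y$ partition $Y$ and have sizes $m_j$;
\item[(b)] the least frequency in $N(x_j)\cap Y$ is $m_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a frame $(x_1,\ldots,x_l)$ and a group $Y$ that it misses. Every point of $Y$ has a neighbour in the frame, since otherwise we could lower the profile or form an independent set of size $p+1$. Let $B_j$ consist of the points of $Y$ whose first neighbour in the frame is $x_j$, with $B_j=\emptyset$ for $j>l$, and put $b_j=|B_j|$. Then $b_j\le m_j$ and $\sum b_j=n$. If $y\in B_j$, then $(x_1,\ldots,x_{j-1},y)$ is independent, so $f(y)\ge m_j$. Therefore
\[F\ge\sum_{j\le l}m_jb_j\ge\sum_{j\le p} b_j^2\ge\Phi.\]
The least frequency of all is $m_1\ge b_1$, and $(b_1-n/p)^2\le\sum b_j^2-n^2/p\le F-n^2/p$. This proves the first assertion.

Now let $F<\Phi+s$. By (\ref{eq:phis}), $0\le F-\sum b_j^2<b_i$ for every $i$. So every $b_i$ is positive and $l=p$. Also $m_i=b_i$, because $m_i>b_i$ would give $F\ge\sum b_j^2+b_i$. Hence $N(x_i)\cap Y=B_i$, which proves (a) and the bounds on $e$. Finally,
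\[\sum_j\sum_{y\in B_j}(f(y)-m_j)=e<|B_i|,\]
so some point of $B_i$ has frequency exactly $m_i$.
\end{proof}

Assume now that $F<\Phi+s$. By Lemma \ref{lem:frames}, any point $x_j$ of a frame can be replaced by a neighbour of frequency $m_j$ in the missing group, and the result is again a frame. We call this \emph{moving} $x_j$.

Each frame colours the points. The neighbours of $x_j$ receive colour $j$. So do the points in the group of $x_j$ that have no neighbour in the frame. Apply Lemma \ref{lem:frames} to the frame itself and, for the group of $x_j$, to a frame obtained by moving $x_j$. This shows that every point receives exactly one colour, that every group has $m_j$ points of colour $j$, and that these points have frequency at least $m_j$. It also shows that a move does not change the colouring of the two groups involved in it.

The \emph{excess} of a point $z$ of colour $j$ is $f(z)-m_j$. The excesses are non-negative and sum to $e$ in each group.

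\begin{lemma}\label{lem:move}
If $F<\Phi+s$, then a move does not change the colour of any point.
\end{lemma}
\begin{proof}
Suppose that $x=x_j$, in the group $P$, is moved to $u$ in the missing group $Q$. Let $R$ be any other group, with frame point $y=x_i$. The colours other than $i$ and $j$ are unchanged on $R$. So it suffices to prove that $A=N(x)\cap R$ equals $A^*=N(u)\cap R$. Put $m=m_j$ and $m'=m_i$, and suppose that
\[\gamma=|A\setminus A^*|=|A^*\setminus A|\ge1.\]

The other $p-2$ frame points will stay fixed, and we omit them from the notation. Let $P',Q',R'$ consist of the points of $P,Q,R$ adjacent to none of them. Each of these sets has size $m+m'$, and no independent triple meets all three.

Move $y$ in the frame $(x,y)$ to obtain a frame $(x,v)$ with $v\in Q$. Move $y$ in the frame $(u,y)$ to obtain a frame $(u,w)$ with $w\in P$. Define
\[P_y=N(y)\cap P,\quad Q_y=N(y)\cap Q,\quad C=P'\setminus N(v),\quad D=Q'\setminus N(w).\]
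The colourings of the four frames show that $|P_y|=|Q_y|=m'$ and $|A|=|A^*|=|C|=|D|=m$. They also give the following sets of non-neighbours.
\[\begin{array}{c|ccc}
 &\mbox{in }P'&\mbox{in }Q'&\mbox{in }R'\\ \hline
x& &Q_y&R'\setminus A\\
u&P_y& &R'\setminus A^*\\
v&C& &A\\
w& &D&A^*
\end{array}\]
As there is no independent triple, the two sets in each row are completely joined.

Put $\alpha=|D\cap Q_y|$ and $\beta=|C\cap P_y|$, and measure excesses in the colouring of the original frame. A point of $A\setminus A^*$ has colour $j$ and is adjacent to all of $C\cup P_y$, so its excess is at least $m'-\beta$. A point of $A^*\setminus A$ has colour $i$ and is adjacent to all of $D\cup Q_y$, so its excess is at least $m-\alpha$. A point of $C\cap P_y$ or $D\cap Q_y$ has colour $i$ and at least $m+m'-\gamma$ neighbours in $R$, so its excess is at least $m-\gamma$. Summing in $R$, $P$ and $Q$ gives
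\begin{equation}\label{eq:three}
\gamma(m+m'-\alpha-\beta)\le e,\qquad\beta(m-\gamma)\le e,\qquad\alpha(m-\gamma)\le e.
\end{equation}

We have $\beta\le m'$, and $\alpha\le m-1$ because $u\in D\setminus Q_y$. So the first inequality gives $\gamma\le e\le m-1$. Recall also that $m+m'\ge2e+2$. If $\gamma\le m-2$, then $\alpha+\beta\le e$, so $m+m'-\alpha-\beta>e$, contrary to (\ref{eq:three}). If $\gamma=m-1$, then $\gamma=e$ and $\alpha+\beta\le2e$, so (\ref{eq:three}) gives $2\gamma\le\gamma$. This is also impossible. Hence $A=A^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The bound $F\ge\Phi$ is in Lemma \ref{lem:frames}. Suppose that $F<\Phi+s$, and fix a frame and its colouring. Call a point \emph{pure} if all its neighbours share its colour. At most two moves bring the $j$th frame point into any prescribed group. Frame points are pure, so by Lemma \ref{lem:move} every group contains a pure point of every colour.

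Suppose that two points of the same colour, in different groups, are not adjacent. From the other $p-1$ groups choose pure points of the other $p-1$ colours, one from each group. Together with the two given points they form an independent set of size $p+1$, a contradiction. So the points of colour $j$ form a class of order $m_j$.
\end{proof}

\noindent\textbf{Further consequences}\\
Consider a code or a $k$-MOPLS($n$) that splits into classes $V_j$ of orders $m_j$. As before, a point $x\in V_j$ has excess $f(x)-m_j\ge0$, and the excesses in each group sum to $e=F-\sum m_j^2$. Call $x$ \emph{light} if its excess is zero and \emph{heavy} otherwise. The blocks through a light point $x\in V_j$ lie inside $V_j$, and each point of $V_j$ outside the group of $x$ is in exactly one of them. In particular, if $e=0$ then the blocks form one $k$-OLS on each class. When $F=\Phi$, equation (\ref{eq:phi}) forces $e=0$ and $m_j\in\{s,s+1\}$. This proves the conjecture of \cite{DGY} in the following stronger form.

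\begin{cor}\label{cor:conj}
Let $k\ge2$ and $n\ge k+1$. A $k$-MOPLS($n$), and more generally an $n$-ary code of length $k+2$ and covering radius at most $k$, has size at least $\Phi$. Equality holds if and only if it is given by Construction 1, up to permuting rows, columns and the entries in each coordinate. Thus $\Phi$ is attained exactly when the ingredients of that construction exist, and hence for all sufficiently large $n$.
\end{cor}

Arrays slightly above the minimum are also block diagonal.

\begin{cor}\label{cor:gap}
If a $k$-MOPLS($n$) splits, then $e=0$ or $e>(k+2)/2$. Hence a $k$-MOPLS($n$) with $F<\Phi+s$ and $F\le\Phi+(k+2)/2$ is a union of $k+1$ disjoint $k$-OLSs, and $F-\Phi$ is even. In particular, $F=\Phi+1$ is impossible for $n\ge2k+2$.
\end{cor}
\begin{proof}
Put $t=k+2$ and suppose that $e>0$. Call a block \emph{mixed} if it is not inside a class, and let $N$ be the number of mixed blocks. A heavy point has a neighbour outside its class, so $N>0$. Some mixed block has two points in one class, say $V_j$.

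Let $S_a$ be the set of mixed blocks that meet $V_j\cap X_a$. For $a\ne b$, the number $|S_a\cap S_b|$ is $m_j^2$ minus the number of blocks inside $V_j$. It is therefore a constant $\lambda\ge1$. If $|S_a|=\lambda$, then $S_a\subseteq S_b$ for all $b$, and the blocks of $S_a$ are not mixed. So $|S_a|>\lambda$ for all $a$. As in Fisher's inequality, the incidence vectors of the sets $S_a$ have a positive definite Gram matrix, and so $N\ge t$.

Mixed blocks contain only heavy points, of which each group has at most $e$. Two blocks share at most one point. Counting ordered pairs of mixed blocks that meet therefore gives $t(N^2/e-N)\le N(N-1)$. Thus $tN/e\le N+t-1<2N$, and $e>t/2$. The other statements follow from Theorem \ref{th:main} and (\ref{eq:phi}).
\end{proof}

Because Theorem \ref{th:main} applies to small orders, it gives exact results in cases where Construction 1 is unavailable. See \cite{KO} for earlier bounds on the numbers below. The case $n=8$ is Florath's theorem \cite{Fl}, obtained here without a computer.

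\begin{cor}\label{cor:codes}
For $n\ge7$ we have $K_n(4,2)=\lceil n^2/3\rceil$, with exactly the following exceptions.
\[\begin{array}{c|ccccccc}
n&7&8&16&17&18&19&20\\ \hline
\lceil n^2/3\rceil&17&22&86&97&108&121&134\\
K_n(4,2)&19&23&87&99&111&123&135
\end{array}\]
\end{cor}
\begin{proof}
Here $k=2$ and $\Phi=\lceil n^2/3\rceil$. Put $c(m)=m^2+1$ for $m=2,6$, and $c(m)=m^2$ otherwise. The pairs in a class of order $m$ can be covered by $c(m)$ blocks. For $m=2$ use $0000,0111,1011,1101,1110$. For $m=6$ add these five blocks to a pair of incomplete orthogonal Latin squares of order $6$ with a hole of order $2$ (see \cite{HBK}). Three classes of orders $s$ or $s+1$ now give all the upper bounds.

Conversely, consider a code that splits. We claim that if a class of order $m$ has at most three heavy points, then a $2$-OLS($m$) exists. In some group all $m$ points of the class are light. The $m^2$ blocks through them lie in the class, and each point of the class is in exactly $m$ of these blocks. They therefore include all blocks through each light point of the class, so they cover each pair involving a light point exactly once. Now let $y,z$ be heavy points of the class in different groups. One of them, say $z$, is the only heavy point of the class in its group. Of our $m$ blocks through $y$, exactly $m-1$ contain a light point of that group, so exactly one contains $z$. This proves the claim.

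The total excess is $4e$, so at most $e$ classes have order $2$ or $6$. That is, $F\ge\sum c(m_j)$. By Theorem \ref{th:main},
\[K_n(4,2)\ge\min\Big\{\Phi+s,\ \min_{m_1+m_2+m_3=n}\sum_jc(m_j)\Big\}.\]
Each claimed value is at most $\Phi+s$, and equals $\sum c(m_j)$ when all orders are $s$ or $s+1$. By (\ref{eq:phi}), other orders give at least $\Phi+2$, which settles every case except $n=18$. In that case $(5,6,7)$ gives $111$, and all remaining choices give at least $112$.
\end{proof}

\section{General \textit{k}-covers}\label{sec:general}
We now allow $F$ to be arbitrary. The example at the start of Section \ref{sec:small} shows that the following theorem is best possible apart from the constant.

\begin{theorem}\label{th:general}
For each $k\ge2$ there is a constant $C_k$ such that every $k$-cover of order $n$ and size $F$ has $k+1$ disjoint classes that omit at most $C_k(F-\Phi)/n$ points of each group.
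\end{theorem}

We first prove a multipartite analogue of the theorem of \cite{AES}, in which the groups need not have equal sizes.

\begin{lemma}\label{lem:AES}
Let $0\le(p+1)d<\Delta$. Suppose that a $(p+1)$-partite graph has no independent set of size $p+1$, that every group has at least $p\Delta-d$ points, and that every point has at most $\Delta$ neighbours in each other group. Then the points can be partitioned into $p$ complete sets, each having at least $\Delta-d$ points in every group.
\end{lemma}
\begin{proof}
For an independent set $I$ missing a group $Y$, let $Y(I)$ be the set of points of $Y$ with no neighbour in $I$. If $|I|\le p-1$, then $|Y(I)|\ge\Delta-d>0$. So every independent set missing $Y$ extends to one of size $p$ missing $Y$, and the neighbourhoods of these $p$ points cover $Y$. It follows that $|Y|\le p\Delta$, and that any two of these neighbourhoods overlap in at most $d$ points of $Y$. Hence:
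\begin{quote}
($\dagger$) two points in different groups are adjacent if they have more than $d$ common neighbours in a third group.
\end{quote}

Call a complete set \emph{large} if it has at least $\Delta-d$ points in every group. We show that each point $x$ lies in a large set. Let $X$ be its group, and take an independent set $I\cup\{x\}$ of size $p$, where $|I|=p-1$, missing a group $Y$. The sets $U=X(I)$ and $W=Y(I)$ are completely joined, both have size at least $\Delta-d$, and $x\in U$.

Let $Z$ be any group other than $X$ and $Y$, and put $J=I\setminus Z$. The set $Y(J\cup\{x\})$ has size at least $\Delta-d$ and is disjoint from $W$, so each point of $U$ has at most $d$ neighbours in it. By averaging, it contains a point $y$ with at least
\[|U|\Big(1-\frac{d}{\Delta-d}\Big)\ge\Delta-2d>d\]
non-neighbours in $U$. These non-neighbours are completely joined to $W_Z=Z(J\cup\{y\})$, which has size at least $\Delta-d$. By ($\dagger$), $W_Z$ is completely joined to $W$. Applying ($\dagger$) again, with common neighbours in $W$, we see that $U\cup W\cup\bigcup_ZW_Z$ is complete. It is a large set containing $x$.

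If two large sets share a point, then they share at least $\Delta-2d>d$ points in every other group. Repeating this with one of those points gives the same in the first group. By ($\dagger$), their union is complete. The maximal large sets therefore partition the points. Each has between $\Delta-d$ and $\Delta$ points in a group $Y$. Since $(p-1)\Delta<|Y|<(p+1)(\Delta-d)$, there are exactly $p$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $\omega\le n$ be the least number of points per group omitted by $p$ disjoint classes. If $F<\Phi+s$, then $\omega=0$ by Theorem \ref{th:main}. So if the theorem fails, there is a sequence of $k$-covers with $F-\Phi\ge s$ and $\omega n/(F-\Phi)\to\infty$. Along it $(F-\Phi)/n^2\to0$, and hence $n\to\infty$. Put
\[t=p+1,\qquad \sigma=n/p,\qquad E=F-n^2/p.\]
Then $E=F-\Phi+O(1)=o(n^2)$. We obtain a contradiction by proving that $\omega=O(E/n)$.

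By Lemma \ref{lem:frames} every frequency is at least $\sigma-o(n)$, while the mean frequency is $\sigma+o(n)$. So for any fixed $\delta>0$, only $o(n)$ points have frequency above $(1+\delta)\sigma$. Take $\delta=1/(2pt)$ and $\Delta=(1+\delta)\sigma$, and let $L$ be the set of points with frequency above $\Delta$. Lemma \ref{lem:AES}, with $d=p\delta\sigma+|L|$, partitions the remaining points into complete sets $K_1,\ldots,K_p$.

Write $n_{ja}=|K_j\cap X_a|$. At least $\Delta-d$ points have frequency at least $n_{ja}$, so $n_{ja}\le\sigma+o(n)$. As $\sum_jn_{ja}=n-o(n)$, we get $n_{ja}=\sigma+o(n)$ for all $j$ and $a$. There are at most $F$ edges between two groups, so only $o(n^2)$ edges join different sets $K_j$.

Let $z\in L$. Match the sets $K_j$ uniformly at random with the $p$ groups not containing $z$, and pick a random point of each $K_j$ in its matched group. With probability $1-o(1)$ the chosen points are independent, and then one of them is adjacent to $z$. No point is chosen with probability above $(1+o(1))/n$. Hence every $z\in L$ has at least $n-o(n)$ neighbours outside $L$, uniformly in $z$.

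Let $\mu_j$, $M_j$ and $M_j'$ be the mean, the largest and the second largest of $n_{j0},\ldots,n_{jp}$, counted with multiplicity. Put $S_j=\sum_a(M_j-n_{ja})$ and $S=\sum_jS_j$. Since $\sum\mu_j=n-|L|/t$, convexity gives
\begin{equation}\label{eq:mean}
t\sum_j\mu_j^2\ge tn^2/p-2\sigma|L|.
\end{equation}
We estimate the total frequency $tF$ in two ways. In both, $L$ contributes at least $\Delta|L|$.

First, each frequency is at least $1/p$ times the degree of the point. The edges inside $K_j$ thus contribute at least
\[\frac1p\sum_{a\ne b}n_{ja}n_{jb}=t\mu_j^2-\frac1p\sum_a(n_{ja}-\mu_j)^2\ge t\mu_j^2-o(n)S_j.\]
The edges to $L$ contribute at least $(\sigma-o(n))|L|$ to the frequencies outside $L$. With (\ref{eq:mean}) this gives
\begin{equation}\label{eq:first}
tE\ge\delta\sigma|L|-o(n)(|L|+S).
\end{equation}

Second, a point of $K_j\cap X_a$ has frequency at least $\max_{b\ne a}n_{jb}$. Since $S_j\ge2(M_j-M_j')$, the frequencies in $K_j$ sum to at least
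\begin{align*}
M_j(t\mu_j-M_j)+M_jM_j'&=t\mu_j^2+\mu_jS_j-M_j(M_j-M_j')\\
&\ge t\mu_j^2+(\sigma/2-o(n))S_j.
\end{align*}
With (\ref{eq:mean}) this gives
\begin{equation}\label{eq:second}
tE\ge(\sigma/2-o(n))S-\sigma|L|.
\end{equation}
Adding $\delta/2$ times (\ref{eq:second}) to (\ref{eq:first}) shows that $|L|+S=O(E/n)$. Now trim each $K_j$ to a class of order $\min_an_{ja}$. These classes omit at most $|L|+S$ points of each group, so $\omega=O(E/n)$.
\end{proof}

\section{\textit{k}-MOPLS}\label{sec:MOPLS}
The code of size $\Phi+s$ in Section \ref{sec:small} has repeated pairs, so it is not a $k$-MOPLS($n$). Repeated pairs can be avoided at twice the cost.

\medskip\noindent\textbf{Construction 2.}~
Suppose that $s\ge2$ and that $k$-OLSs of orders $s$ and $s+1$ exist. Take the ingredients of Construction 1 with $D_2$ of order $s$, and replace $D_2$ by a $k$-OLS($s+1$). Delete one block $B$ of $D_2$. In each of $X_1,\ldots,X_p$, identify the point of $B$ with a point of $D_3$. In $X_0$, identify a point of $D_1$ with a point of $D_3$.

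\medskip
The result has $n$ points in each group and $\Phi+2s$ blocks. No remaining block of $D_2$ contains two points of $B$, so no pair is repeated. If the identified points are assigned to $D_3$, the points fall into $p$ complete sets. So we have a $k$-MOPLS($n$).

It does not split. To see this, choose an unidentified point from each $D_j$ with $j\ne2$, using distinct groups other than $X_0$. These $p-1$ points are independent and have no neighbours in $D_2\cap X_0$. In a splitting, the $s+1$ points of $D_2\cap X_0$ would therefore lie in one class. This is impossible, because the point of $B$ in $X_0$ has frequency $s$.

We now show that Construction 2 is asymptotically the smallest such example.

\begin{theorem}\label{th:MOPLS}
Let $k\ge2$ and $\varepsilon>0$. For all sufficiently large $n$, every $k$-MOPLS($n$) with at most $\Phi+(2-\varepsilon)s$ filled cells splits.
\end{theorem}
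\begin{proof}
The additional property available here is that each point $x$ has \emph{exactly} $f(x)$ neighbours in every other group. We also use the Frobenius--K\"onig theorem: if a set of positions meets every transversal of a $q\times q$ array, then it contains a $u\times v$ subarray with $u+v=q+1$.

Suppose that there is a sequence of counterexamples with $n\to\infty$, and put $\sigma=n/p$. ``Almost all'' will mean all but $o(n)$. Theorem \ref{th:general} gives disjoint classes $V_j$, of orders $m_j$, that omit $O(1)$ points. Since $\sum m_j=n-O(1)$ and $\sum m_j^2\le F=n^2/p+O(n)$, we have $m_j=\sigma+o(n)$, and only $O(n)$ edges join different classes.

Call the sets $V_j\cap X_a$ \emph{parts}. A set $I$ of points \emph{dominates} a part if almost all points of that part have a neighbour in $I$. We shall consider only boundedly many sets $I$. After passing to a subsequence, we may assume that each part not dominated by such a set has $\Omega(n)$ points with no neighbour in it. Given undominated parts in distinct classes and in distinct groups missed by $I$, a random choice of one such point from each is independent with probability $1-o(1)$. So if $I$ is independent, it can be extended by a point from each of these parts.

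\medskip\noindent\textbf{The omitted points.}~
Let $z$ be an omitted point, and apply the Frobenius--K\"onig theorem to the $p\times p$ array of parts outside its group. It shows that $z$ dominates all parts formed by some $v$ classes and some $u$ groups, where $u+v=p+1$. If this holds with $v=1$, add $z$ to one such class. Otherwise call $z$ \emph{wild}. Then $v\ge2$ and $f(z)\ge v\sigma-o(n)$.

Let $W_1,\ldots,W_p$ be the enlarged sets. Put $n_{ja}=|W_j\cap X_a|=m_j+O(1)$ and $\nu_a=(n_{1a},\ldots,n_{pa})$, and let $w_a$ be the number of wild points in $X_a$. Only $o(n)$ pairs from different groups are non-adjacent within each $W_j$. Consequently almost all points of $W_j\cap X_a$ are adjacent to all of $W_j\setminus X_a$, and have frequency at least $\max_{c\ne a}n_{jc}$.

Call an edge \emph{extra} if it does not lie inside any $W_j$. Since $(n_{ja}-\sigma)(n_{jb}-\sigma)\ge-(n_{ja}-n_{jb})^2/4$, we have
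\[\sum_jn_{ja}n_{jb}\ge n^2/p-(w_a+w_b)\sigma-O(1).\]
So the number of extra edges between $X_a$ and $X_b$ is at most
\begin{equation}\label{eq:budget}
(2-\varepsilon+w_a+w_b)\sigma+o(n).
\end{equation}
A point $x\in W_j\cap X_a$ sends at least $f(x)-n_{jb}$ extra edges to $X_b$, and none of these ends in $W_j$. Thus (\ref{eq:budget}) has the following consequence.
\begin{quote}
($*$) If $a\ne b$, $w_a=w_b=0$ and $n_{ja}=n_{jb}$, then it is impossible for almost all points of $W_j\cap(X_a\cup X_b)$ to have frequency greater than $n_{ja}$.
\end{quote}

\noindent\textbf{There are no wild points.}~
Every edge at a wild point is extra. By (\ref{eq:budget}), the sum of $v-1$ over the wild points of any two groups is at most $1$. So there is at most one wild point altogether. Suppose that $z\in X_a$ is wild. It has $v=2$ and $u=p-1\ge2$.

For $b\ne a$, the point $z$ accounts for at least $2\sigma-o(n)$ of the extra edges between $X_a$ and $X_b$, leaving at most $(1-\varepsilon)\sigma+o(n)$. This rules out $n_{jc}>n_{jb}$ for any $j$ and any $b,c\ne a$. Hence the vectors $\nu_b$ with $b\ne a$ all equal one vector $\nu$, whose sum is $n$.

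Choose two classes and two groups $X_b,X_c$ whose parts are dominated by $z$. Increase by $1$ the two corresponding coordinates of $\nu_a$. The resulting vector $\nu'$ has sum $n+1$, so it exceeds $\nu$ in some coordinate $j$. Counting neighbours in $X_a$, we see that almost all points of $W_j\cap(X_b\cup X_c)$ have frequency at least the $j$th coordinate of $\nu'$. This contradicts ($*$).

\medskip\noindent\textbf{The vectors $\nu_a$ are equal.}~
All of them now have sum $n$. If two are equal and a third is different, then the third exceeds them in some coordinate, contrary to ($*$). So suppose that all $p+1$ are distinct.

Given three groups, there is a fourth, because $p\ge3$. Count the extra edges from the fourth group to one of the three. By (\ref{eq:budget}), the coordinatewise maximum of the three vectors has sum at most $n+1$. It follows that the maximum of $\nu_0$ and $\nu_1$ has sum exactly $n+1$ and is an upper bound for every $\nu_a$. But only $p$ integer vectors of sum $n$ lie below it, a contradiction. So each $W_j$ meets all groups equally.

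\medskip\noindent\textbf{The sets $W_j$ are complete.}~
Suppose that $y,z\in W_j$ lie in different groups and are not adjacent. Apply the Frobenius--K\"onig theorem to the parts formed by the other $p-1$ classes and the other $p-1$ groups. Then $\{y,z\}$ dominates a $u\times v$ subarray with $u+v=p\ge3$. So it dominates two of these parts that lie in the same class or in the same group.

Almost every point of such a part, say in $V_h$, is adjacent to $y$ or $z$ and to all points of $W_h$ in the groups of $y$ and $z$. Its frequency therefore exceeds $|W_h\cap X_0|$, and it sends an extra edge to every other group. Two such parts in one class contradict ($*$), and two in one group contradict (\ref{eq:budget}).

Hence $W_1,\ldots,W_p$ are classes that partition the points, contrary to the choice of the sequence.
\end{proof}

\begin{cor}\label{cor:threshold}
For fixed $k\ge2$ and $n\to\infty$, the least number of filled cells in a $k$-MOPLS($n$) that does not split is $\big(n^2+(2+o(1))n\big)/(k+1)$.
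\end{cor}

\section{Concluding remarks}
Corollary \ref{cor:conj} also settles the graph formulation proposed in \cite{DGY}. For large $n$, the least number of edge-disjoint copies of $K_{k+2}$ whose removal from $K_{(k+2)\times n}$ leaves a $K_{k+2}$-free graph is $\Phi$, and the graph that remains is unique up to isomorphism. The vertex-balanced graphs with $K_{k+2}$-free multipartite complement, considered there for $k=2$, are $k$-covers. So Theorems \ref{th:main} and \ref{th:general} apply to them for every $k$.

Two questions remain open. We do not know whether the threshold in Corollary \ref{cor:threshold} is exactly $\Phi+2s$ for large $n$. We also do not know the least positive value of $e$ for a $k$-MOPLS($n$) that splits; Corollary \ref{cor:gap} shows only that it exceeds $(k+2)/2$.

\end{document}
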